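\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\diam}{diam}
\newcommand{\bet}{\mathrm{b}_1}

\begin{document}

\begin{center}
\large Winding numbers and the diameter of compact universal covers.
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Zamora's inequality
$\diam (X) \leq 4 \sqrt{|G|} \, \diam (X/G)$, where $G$ is a finite group of
isometries of a compact geodesic space $X$ with vanishing first Betti number.
The proof takes place in $X$ itself, and its only tools are the triangle
inequality and the winding number of a plane loop.

The same argument recovers the corresponding inequality for Cayley graphs, and
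improves its dependence on the relator length $k$ from $k$ to $\sqrt{k}$.
\end{abstract}

\section{Introduction}

\subsection{Diameter}

A connected $n$-fold cover of a compact Riemannian manifold can have $n$ times
the diameter of its base, as the circle shows. One expects simply connected
covers to be much smaller, which leads to the following question
\cite{petrunin}.

\begin{problem}[Petrunin]\label{problem}
Among compact Riemannian manifolds $M$ whose fundamental group has a given
finite order, how large can $\diam (\tilde{M}) / \diam (M)$ be, where
$\tilde{M}$ is the universal cover?
\end{problem}

Zamora obtained an explicit bound \cite[Theorem 2]{zamora}, and the purpose of
this note is to give a simpler proof of it.

\begin{theorem}[Zamora]\label{thm:main}
Suppose a finite group $G$ acts isometrically on a compact geodesic space $X$
with first Betti number $\bet (X) = 0$. Then
\[ \diam (X) \leq 4 \sqrt{|G|} \, \diam (X/G). \]
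\end{theorem}

For each $\varepsilon > 0$, a theorem of Benjamini, Finucane, and Tessera
\cite{bft} allows one to replace $4\sqrt{|G|}$ by $O(|G|^{\varepsilon})$; see
\cite[Theorem 3]{zamora}. That bound rests on the structure theory of
approximate groups and has no explicit constant, so it does not imply
Theorem \ref{thm:main}.

Our argument also applies to the Cayley graph $\Gamma (G,S)$ of a finite group
$G$ with symmetric generating set $S$. Given a graph $\Gamma$, let
$P_k(\Gamma)$ be the complex obtained by gluing a disk along each simple loop
of length at most $k$.

\begin{theorem}\label{thm:cayley}
Let $\Gamma = \Gamma (G,S)$ be a finite Cayley graph of diameter $m$, and
suppose $\bet (P_k(\Gamma)) = 0$ for some $k \geq 3$. Then
\begin{equation}\label{eq:count}
 |G| \geq \frac{m^2}{4 \lfloor k/2 \rfloor} + m + \frac{3}{4}.
\end{equation}
In particular, $m \leq \sqrt{2k|G|}$, and
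\begin{equation}\label{eq:zamora}
 m \leq \left( \sqrt{4|G|+1} - 2 \right)
 \left\lfloor \frac{k+2}{3} \right\rfloor .
\end{equation}
\end{theorem}

The hypothesis holds whenever $G$ has a presentation on $S$ with relators of
length at most $k$. Inequality (\ref{eq:zamora}) is \cite[Theorem 6]{zamora}.
The spectral estimates for abelian groups in \cite{zamora} are independent of
these two theorems, and we do not discuss them.

\subsection{Earlier work}

The only previous proof of Theorem \ref{thm:main} known to us is the one in
\cite{zamora}. It replaces $X$ by a Cayley graph $\Gamma$ using the
\v{S}varc--Milnor Lemma, and builds a covering space of $X$ to show that
$\bet (P_3(\Gamma)) = 0$. It then proves that certain connected components of
spheres separate $\Gamma$. Finally, it shows that these components are large,
by translating them and comparing the cardinalities of the pieces of their
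complements. Here all four steps are replaced by one observation about a
geodesic triangle, Lemma \ref{lem:winding}.

We keep from \cite{zamora} the plan of counting one sphere at a time around an
endpoint of a diameter, and the use of an essential map to the circle to
contradict $\bet = 0$. The idea that homogeneity forces a fat triangle is due
to Benjamini and Schramm \cite{benjamini-schramm}; see also
\cite[Theorem 4.2.2 of the arXiv version]{bft}. Our triangle is a variant of
theirs, with the third vertex chosen anew for each sphere. Mapping to the
plane by two distance functions is the classical device behind Besicovitch's
inequality \cite{besicovitch}. For graphs, Benjamini and Georgakopoulos
\cite{benjamini-georgakopoulos} derive quadratic growth from a detour around a
ball, using Tim\'ar's theorem on minimal cutsets \cite[Theorem 5.1]{timar}.
The number $k/2$ enters Theorem \ref{thm:cayley} for the same reason as it
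does there. None of these results is used in our proofs.

\subsection{Outline}

Section \ref{sec:examples} contains two examples that show the reach of the
method.

Section \ref{sec:prelim} fixes the conventions.

Section \ref{sec:diameter} contains Lemma \ref{lem:winding} and the proofs of
Theorems \ref{thm:main} and \ref{thm:cayley}, neither of which depends on the
other.

\section{Examples}\label{sec:examples}

In the proof of Theorem \ref{thm:main}, the group serves only to provide a
finite set $V \subset X$ and a number $D$ with two properties: every point of
$X$ is within distance $D$ of $V$, and every point of $V$ is at distance
$\diam (X)$ from some point of $X$. For any such pair, the proof gives
$\diam (X) \leq 4 D \sqrt{|V|}$. In this generality the square root is
optimal, so a better exponent in Problem \ref{problem} has to use more of the
group action.

\begin{example}
Let $X$ be the round sphere $\mathbb{S}^2$, let $0 < D < 1$, and let $V$ be a
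maximal $D$-separated subset. Both properties hold, and $|V| = O(D^{-2})$ by
comparing areas. Thus $D \sqrt{|V|}$ stays bounded as $D \to 0$.
\end{example}

For long relators, (\ref{eq:count}) is considerably stronger than
(\ref{eq:zamora}).

\begin{example}
Let $G = \mathbb{Z}/k\mathbb{Z}$ and $S = \{ \pm 1 \}$. Then
$P_k(\Gamma (G,S))$ is simply connected and $m = \lfloor k/2 \rfloor$. The
bound $\sqrt{2k|G|} = \sqrt{2}\, k$ has the correct order, while the right
side of (\ref{eq:zamora}) has order $k^{3/2}$.
\end{example}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

In a geodesic space, $[x,y]$ stands for a chosen shortest path from $x$ to
$y$, and the \textit{triangle} $abc$ is the loop that runs through $[a,b]$,
$[b,c]$, and $[c,a]$. The metric on $X/G$ is
$d(Gx,Gy) = \min_{g \in G} d(x,gy)$, so every point of $X$ is within distance
$\diam (X/G)$ of every orbit.

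As in \cite{zamora}, for a path connected space $Y$ the condition
$\bet (Y) = 0$ means that $\pi_1(Y)$ has no homomorphism onto $\mathbb{Z}$.
It holds, in particular, if $H_1(Y;\mathbb{Q}) = 0$. Under this condition, a
continuous map $Y \to \mathbb{R}^2 \setminus \{ z \}$ cannot send a loop to
one with winding number $1$ around $z$.

\subsection{Graphs}

We regard a connected graph as a geodesic space whose edges have length $1$,
but by its diameter we mean the largest distance between two vertices. A point
at integer distance from a vertex is itself a vertex. Two vertices on a loop
of length at most $k$ are at distance at most $\lfloor k/2 \rfloor$.

\section{Diameter bounds}\label{sec:diameter}

\begin{lemma}\label{lem:winding}
Let $a,b,c,p$ be points of a geodesic space with
\[ d(a,b) = d(p,c) = L, \qquad d(a,c) \leq L, \qquad d(b,c) \leq L . \]
Let $o \in [a,b]$, set $s := d(a,o)$, and suppose
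$d(p,o) < t < \min \{ s, L-s \}$. Then the map
\[ F(x) := \big( d(a,x), \, d(p,x) \big) \]
sends the triangle $abc$ to a loop in $\mathbb{R}^2 \setminus \{ (s,t) \}$
with winding number $1$ around $(s,t)$.
\end{lemma}

\begin{proof}
The point $F(a)$ lies to the left of the vertical line
$\ell := \{ s \} \times \mathbb{R}$, and $F(b)$ lies to its right. The image
of $[a,b]$ meets $\ell$ only at $F(o)$, which is below $(s,t)$.

Now take $x \in [b,c] \cup [c,a]$ with $F(x) \in \ell$. Then $d(a,x) = s > t$
and $d(b,x) \geq L - s > t$. Since $x$ lies on a shortest path of length at
most $L$ joining $c$ to $a$ or to $b$, we get $d(x,c) < L - t$, and so
\[ d(p,x) \geq d(p,c) - d(x,c) > t . \]
Thus the loop goes from the left of $\ell$ to the right meeting $\ell$ only
below $(s,t)$, and returns meeting $\ell$ only above $(s,t)$. Its winding
number is therefore $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
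Set $L := \diam (X)$ and $D := \diam (X/G)$, and pick $a,b \in X$ with
$d(a,b) = L$. Let $V := Ga$, and for $0 < s < L$ let
\[ V_s := \{ v \in V \, : \, | d(a,v) - s | \leq D \} . \]

\begin{center}
Claim: $\min \{ s, L-s \} \leq 2D \, |V_s|$.
\end{center}

Let $o$ be the point of $[a,b]$ at distance $s$ from $a$. Choose $g \in G$
with $d(ga,o) \leq D$, and set $p := ga$ and $c := gb$. Then $p \in V_s$ and
$d(p,c) = L$. If the claim fails, the intervals
\[ I_v := [ \, d(p,v) - D, \; d(p,v) + D \, ], \qquad v \in V_s , \]
have total length less than $\min \{ s, L-s \}$, so they all miss some $t$
with $0 < t < \min \{ s, L-s \}$. Since $I_p = [-D,D]$, we have
$t > D \geq d(p,o)$, and Lemma \ref{lem:winding} applies. As $\bet (X) = 0$,
the map $F$ cannot omit the value $(s,t)$. Hence there is $x \in X$ with
$d(a,x) = s$ and $d(p,x) = t$. Take $v \in V$ with $d(v,x) \leq D$. Then
$v \in V_s$ and $t \in I_v$, a contradiction. This proves the claim.

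For each $v \in V$, the set of $s$ with $v \in V_s$ is an interval of length
at most $2D$. Integrating the claim, we obtain
\[ \frac{L^2}{4} = \int_0^L \min \{ s, L-s \} \, ds
 \leq 2D \int_0^L |V_s| \, ds \leq 4 D^2 |V| \leq 4 D^2 |G| . \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cayley}]
Set $h := \lfloor k/2 \rfloor$ and pick vertices $a,b$ with $d(a,b) = m$. For
$s \in \{ 0, \ldots , m \}$, let $\Sigma_s$ be the set of points of $\Gamma$
at distance $s$ from $a$. All of these points are vertices.

\begin{center}
Claim: $\min \{ s, m-s \} \leq h \, ( |\Sigma_s| - 1 )$.
\end{center}

Suppose the claim fails for some $s$. Let $p = o$ be the vertex of $[a,b]$ in
$\Sigma_s$, and use transitivity to find a vertex $c$ with $d(p,c) = m$. List
the values of $d(p, \cdot)$ on $\Sigma_s$ as $0 = t_0 < \cdots < t_n$, and put
$t_{n+1} := \infty$. If $j$ is the first index with $t_{j+1} - t_j > h$, then
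\[ t_j \leq hj \leq h \, ( |\Sigma_s| - 1 ) < \min \{ s, m-s \} . \]
These numbers are integers, so Lemma \ref{lem:winding} applies with $L = m$
and $t := t_j + 1/2$. Moreover, $F : \Gamma \to \mathbb{R}^2$ omits the value
$(s,t)$, because $t$ is not an integer.

If $u,v \in \Sigma_s$ satisfy $d(p,u) < t < d(p,v)$, then
$d(u,v) \geq t_{j+1} - t_j > h$, so no $2$-cell of $P_k(\Gamma)$ contains
both. Hence $F$ sends the boundary of each $2$-cell into the complement of one
of the two closed vertical rays issuing from $(s,t)$. Such a complement is
simply connected, so $F$ extends to a continuous map
$P_k(\Gamma) \to \mathbb{R}^2 \setminus \{ (s,t) \}$. By
Lemma \ref{lem:winding}, this contradicts $\bet (P_k(\Gamma)) = 0$, and the
claim follows.

Since $\sum_{s=0}^m \min \{ s, m-s \} = \lfloor m^2/4 \rfloor \geq (m^2-1)/4$,
summing over $s$ gives
\[ |G| = \sum_{s=0}^m |\Sigma_s| \geq m + 1 + \frac{m^2-1}{4h}
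 \geq \frac{m^2}{4h} + m + \frac{3}{4} . \]
This is (\ref{eq:count}), and it implies $m^2 \leq 4h|G| \leq 2k|G|$. Finally,
let $q := \lfloor (k+2)/3 \rfloor$. From $k \leq 3q$ we get
$h \leq \lfloor 3q/2 \rfloor \leq q^2$, and therefore
\[ 4|G| + 1 \geq \frac{m^2}{h} + 4m + 4
 \geq \left( \frac{m}{q} + 2 \right)^2 , \]
which gives (\ref{eq:zamora}).
\end{proof}

\begin{thebibliography}{9}

\bibitem{bft} Benjamini, Itai; Finucane, Hilary; Tessera, Romain.
\textit{On the scaling limit of finite vertex transitive graphs with large
diameter}. Combinatorica \textbf{37} (2017), no.~3, 333--374. arXiv:1203.5624.

\bibitem{benjamini-georgakopoulos} Benjamini, Itai; Georgakopoulos, Agelos.
\textit{Triangulations of uniform subquadratic growth are quasi-trees}.
arXiv:2106.06443.

\bibitem{benjamini-schramm} Benjamini, Itai; Schramm, Oded.
\textit{Finite transitive graph embeddings into a hyperbolic metric space must
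stretch or squeeze}. Geometric Aspects of Functional Analysis, Lecture Notes
in Math., 2050. Springer, 2012, 123--126.

\bibitem{besicovitch} Besicovitch, A. S.
\textit{On two problems of Loewner}. J. London Math. Soc. \textbf{27} (1952),
141--144.

\bibitem{petrunin} Petrunin, Anton. \textit{Diameter of universal cover}.
MathOverflow (2009). \url{https://mathoverflow.net/questions/8534}.

\bibitem{timar} Tim\'ar, \'Ad\'am. \textit{Cutsets in infinite graphs}.
Combin. Probab. Comput. \textbf{16} (2007), 159--166. arXiv:0711.1711.

\bibitem{zamora} Zamora, Sergio. \textit{Fundamental groups and group
presentations with bounded relator lengths}. arXiv:1807.08827.

\end{thebibliography}

\end{document}
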